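\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\FPD}{FPD}
\newcommand{\CC}{\mathbb C}
\newcommand{\pp}{\mathfrak p}
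\newcommand{\mm}{\mathfrak m}
\newcommand{\calM}{\mathcal M}
\newcommand{\calW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\title{Perfect rings in every dimension and the\\ Optimistic Conjecture on strongly flat modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the theory of perfect rings and almost perfect domains to arbitrary Krull dimension. Call a commutative ring $T$-finite if each ideal is $T$-nilpotent modulo a finitely generated subideal. Among rings with Noetherian spectrum, these are exactly the rings over which every flat module is a direct summand of a transfinite extension of localizations. Their big finitistic dimension is at most their Krull dimension. For any domain that is not a field, we show that the big finitistic dimension is one more than the supremum of those of its proper principal quotients. We also prove the Optimistic Conjecture of Positselski and Sl\'avik on strongly flat modules, and show that its hypothesis cannot be omitted. As an application, every Noetherian ring of dimension $d$ is a quotient of a domain of big finitistic dimension at most $d+1$.
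\end{abstract}

\section{Introduction}

Rings are commutative and have an identity. We write $R_S$ for the localization of $R$ at a multiplicative subset $S$, and $\FPD(R)$ for the big finitistic dimension, that is, the supremum of the finite projective dimensions of $R$-modules. A module $C$ is \emph{cotorsion} if $\Ext^1_R(F,C)=0$ for every flat module $F$.

Bass's Theorem P \cite{Bass} describes the rings over which flat modules are projective. These are the perfect rings. They are the finite products of local rings with $T$-nilpotent maximal ideals, and also the rings with $\FPD=0$. Bazzoni and Salce \cite{BS02,BS03} found the next case. Over a domain $D$ with fraction field $Q$, every flat module is a direct summand of an extension of a $Q$-vector space by a free module exactly when all proper quotients of $D$ are perfect. These almost perfect domains are the domains with $\FPD\le1$. Zhang \cite{Zhang} recently linked the two classes by showing that every perfect ring is a quotient of an almost perfect domain, which answers a question of Salce \cite{Salce}.

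Both classes have Krull dimension at most one. For Noetherian rings there is a theory in all dimensions, due to Raynaud and Gruson \cite{RG}. This leads to the following problem.
\begin{center}
\textbf{Question.} What are the perfect rings of higher dimension?
\end{center}
Fuchs and Olberding \cite{FO} proposed a class modelled on Cohen--Macaulay rings. Hrbek, Positselski and Sl\'avik \cite{HPS} approached the problem through flat modules. A module is \emph{quite flat} if it is a direct summand of a transfinite extension of modules $R_S$ with $S$ countable. They proved that countably presented flat modules over a Noetherian ring are quite flat. They also showed that a zero-dimensional local ring has this property exactly when it is perfect, and a valuation domain exactly when it is strongly discrete.

We call $R$ \emph{$T$-finite} if every ideal of $R$ is $T$-nilpotent modulo a finitely generated subideal. Noetherian rings, perfect rings and almost perfect domains are $T$-finite, and every $T$-finite ring has Noetherian spectrum. Our first theorem is a Theorem P in every dimension.

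\begin{theorem}\label{thm:main}
For a ring $R$ with Noetherian spectrum, the following are equivalent:
\begin{enumerate}[(i)]
\item $R$ is $T$-finite;
\item a module $C$ is cotorsion whenever $\Ext^i_R(R_\pp,C)=0$ for all $i>0$ and all nonmaximal primes $\pp$;
\item every flat module is a direct summand of a transfinite extension of localizations of $R$;
\item every countably presented flat module is quite flat.
\end{enumerate}
If these conditions hold, every module of finite flat dimension has projective dimension at most $\dim R$. In particular, $\FPD(R)\le\dim R$.
\end{theorem}

In dimension zero, (ii) says that flat modules are projective. For a one-dimensional domain it is the condition of Bazzoni and Salce. The Noetherian case is not claimed as new: the dimension bound is \cite[II, 3.2.6]{RG}, a test for cotorsion modules by localizations goes back to \cite[II, \S3.3]{RG}, and (iv) is the main theorem of \cite{HPS}.

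The quotient criterion for almost perfect domains also extends, with no hypothesis on the spectrum.

\begin{theorem}\label{thm:quotient}
If $D$ is a domain and not a field, then
\[
\FPD(D)=1+\sup\{\FPD(D/aD): a \text{ a nonzero nonunit of } D\}.
\]
\end{theorem}

Next we turn to individual flat modules. A module $F$ is \emph{$S$-strongly flat} if $\Ext^1_R(F,C)=0$ whenever $\Ext^1_R(R_S,C)=0$. Equivalently, $F$ is a direct summand of an extension of a free $R_S$-module by a free $R$-module. Positselski and Sl\'avik \cite{PS} stated the following criterion as their Optimistic Conjecture. They proved it when $S$ is countable, when $S$ consists of nonzerodivisors, and when the $S$-torsion of $R$ is bounded. We prove it in general.

\begin{theorem}\label{thm:OC}
Let $S$ be a multiplicative subset of a ring $R$ with $\pd_RR_S\le1$. A flat module $F$ is $S$-strongly flat if and only if $F_S$ is projective over $R_S$ and $F/sF$ is projective over $R/sR$ for every $s\in S$.
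\end{theorem}

Without the bound on $\pd_RR_S$, the criterion fails already for a two-dimensional regular domain (Example~\ref{ex:sharp}). Finally, Theorem~\ref{thm:main} carries Zhang's realization theorem to higher dimensions.

\begin{theorem}\label{thm:real}
Let $B$ be a nonzero $T$-finite subring of a perfect ring, for example a nonzero Noetherian ring. Then $B\cong D/J$, where $D$ is a $T$-finite domain of characteristic zero and $J$ is a nonzero ideal contained in every nonzero prime. Hence
\[
\FPD(D)\le\dim D=\dim B+1.
\]
\end{theorem}

Here is the method. We invert the elements of $S$ one at a time and record each step by a telescope. This filters the complex $R\to R_S$ by localized Koszul complexes on single elements. For nonzerodivisors, such filtrations of $R_S/R$ are classical; see \cite{Hamsher,AHT}. Using complexes removes all restrictions on torsion. Each Koszul factor lives on a smaller closed set, so Noetherian induction applies, in the spirit of \cite{RG}. The induction ends at zero-dimensional quotients, where perfectness is exactly what is needed. For Theorem~\ref{thm:OC} we use a coarser filtration, whose factors are free complexes of length one. Each factor is unchanged by tensoring with $R\to R_T$ for some $T\subseteq S$ of smaller cardinality, and this permits an induction on $|S|$.

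Section~2 introduces $T$-finite rings, and Section~3 constructs the filtration. Theorem~\ref{thm:main} is proved in Sections~4 and~5, and Theorem~\ref{thm:quotient} in Section~5. Sections~6 and~7 contain the other two proofs. Examples follow in Section~8.

\section{$T$-finite rings and perfect quotients}

This section collects the ring-theoretic facts that we need.

\begin{definition}
An ideal $I$ is \emph{$T$-nilpotent modulo} an ideal $J$ if, for each sequence $a_1,a_2,\ldots$ in $I$, some product $a_1\cdots a_n$ lies in $J$. A ring is \emph{$T$-finite} if each ideal $I$ is $T$-nilpotent modulo some finitely generated ideal $I_0\subseteq I$.
\end{definition}

The relation is transitive, as one sees by cutting a sequence into consecutive blocks. In particular, an ideal that is $T$-nilpotent modulo $J$ is $T$-nilpotent modulo every power of $J$.

\begin{theorem}[Bass \cite{Bass}]
A ring is perfect if and only if it is a finite product of local rings with $T$-nilpotent maximal ideals. Over a perfect ring, flat modules are projective and every module is a transfinite extension of simple modules.
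\end{theorem}

\begin{proposition}\label{prop:local}
A ring $R$ is $T$-finite if and only if $\Spec R$ is Noetherian and $R_\pp/IR_\pp$ is perfect whenever $\pp$ is a minimal prime over an ideal $I$.
\end{proposition}
\begin{proof}
Let $R$ be $T$-finite. Each radical ideal is the radical of a finitely generated ideal, so $\Spec R$ is Noetherian. Let $\pp$ be minimal over $I$, and let $\pp$ be $T$-nilpotent modulo a finitely generated ideal $I_0\subseteq\pp$. Then $I_0^mR_\pp\subseteq IR_\pp$ for some $m$. Hence the maximal ideal of $R_\pp/IR_\pp$ is $T$-nilpotent.

Conversely, given $I$, choose a finitely generated $I_0\subseteq I$ with the same radical. For a sequence $a_1,a_2,\ldots$ in $I$, put $J_n=(I_0:a_1\cdots a_n)$. The ideals $\sqrt{J_n}$ increase, so they are constant from some index $n$ on. Suppose that $J_n\ne R$, and let $\pp$ be minimal over $J_n$. Every $a_i$ lies in $\pp$, and $R_\pp/J_nR_\pp$ is perfect. Thus $sa_{n+1}\cdots a_m\in J_n$ for some $m>n$ and $s\notin\pp$. This gives $s\in J_m\subseteq\sqrt{J_n}\subseteq\pp$, which is impossible. So $J_n=R$, that is, $a_1\cdots a_n\in I_0$.
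\end{proof}

\begin{lemma}\label{lem:generic}
Let $I$ be a proper ideal of a $T$-finite ring $R$, and let $S$ be the complement of the union of the minimal primes over $I$. Then $R_S/IR_S$ is perfect. If $\dim R/I=0$, then $R/I$ is perfect.
\end{lemma}
\begin{proof}
There are finitely many minimal primes $\pp$ over $I$. The ring $R_S/IR_S$ is the product of the rings $R_\pp/IR_\pp$, and it equals $R/I$ if $\dim R/I=0$. Apply Proposition~\ref{prop:local}.
\end{proof}

\begin{remark}\label{rem:models}
We shall twice use elementary submodels. Let $\theta$ be a sufficiently large regular cardinal, let $\calM\prec H(\theta)$ contain $R$, and put $R_0=R\cap\calM$. If a module $N$ belongs to $\calM$, then $N\cap\calM$ is an $R_0$-module. Elementarity gives three facts.
\begin{enumerate}[(a)]
\item Intersecting with $\calM$ preserves exact sequences that belong to $\calM$.
\item A free module with basis $E\in\calM$ meets $\calM$ in the free $R_0$-module with basis $E\cap\calM$.
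\item If $S\in\calM$, then $R_S\cap\calM\cong(R_0)_{S\cap\calM}$.
\end{enumerate}
\end{remark}

\section{Telescopes and the localization map}

Complexes are graded cohomologically, and $\Ext^i(Y,X)$ denotes the group of morphisms $Y\to X[i]$ in the derived category of $R$. Let $K(s)$ be the complex $R\xrightarrow{s}R$ in degrees $-1,0$. For $\bx=(x_1,\ldots,x_j)$ put $K(\bx)=K(x_1)\otimes\cdots\otimes K(x_j)$; for the empty sequence this is $R$. Elements of the ideal $(\bx)$ act null-homotopically on $K(\bx)$. The dual of $K(s)[-1]$ is $K(s)$, so
\begin{equation}\label{eq:adj}
\Ext^i(K(s)[-1]\otimes Y,X)\cong\Ext^i(Y,K(s)\otimes X).
\end{equation}
Let $\Gamma_S$ be the complex $R\to R_S$ in degrees $0,1$. For a module $M$, the triangle $\Gamma_S\otimes M\to M\to M_S$ gives an exact sequence
\begin{multline}\label{eq:les}
\Ext^{i-1}(\Gamma_S\otimes M,X)\to\Ext^i(M_S,X)\\
\to\Ext^i(M,X)\to\Ext^i(\Gamma_S\otimes M,X).
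\end{multline}

\begin{lemma}\label{lem:eklof}
Let a complex $Y$ be the union of a continuous well-ordered chain of subcomplexes $Y_\alpha$ with $Y_0=0$, and let $X$ be a bounded complex. If $\Ext^i(Y_{\alpha+1}/Y_\alpha,X)=0$ for all $\alpha$, then $\Ext^i(Y,X)=0$.
\end{lemma}
\begin{proof}
Let $E$ be a bounded below injective resolution of $X$. Extensions of a complex $Z$ by $E[i-1]$ split in each degree. Hence $\Ext^i(Z,X)$ is the group of such extensions in the abelian category of complexes. Now apply Eklof's lemma \cite[Lemma 6.2]{GT} in that category.
\end{proof}

For a sequence $\mathbf t=(t_1,t_2,\ldots)$, let $\Tel(\mathbf t)$ be the free complex with basis $e_0,e_1,\ldots$ in degree $0$, basis $f_1,f_2,\ldots$ in degree $-1$, and differential
\[
df_n=e_{n-1}-t_ne_n.
\]
It resolves the direct limit of $R\xrightarrow{t_1}R\xrightarrow{t_2}\cdots$. The subcomplexes spanned by $e_1,f_1,\ldots,e_n,f_n$ filter $\Tel(\mathbf t)/Re_0$, with successive factors $K(t_n)$.

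\begin{lemma}[Filtration]\label{lem:filter}
Let $(s_\alpha)_{\alpha<\sigma}$ generate the multiplicative set $S$, and let $S_\alpha$ be generated by the $s_\beta$ with $\beta<\alpha$. Let $M$ be a module and $X$ a bounded complex. If
\[
\Ext^i(M_{S_\alpha},K(s_\alpha)\otimes X)=0\qquad\text{for all }\alpha<\sigma,
\]
then $\Ext^i(\Gamma_S\otimes M,X)=0$.
\end{lemma}
\begin{proof}
Put $P_0=R$ and $P_{\alpha+1}=P_\alpha\otimes\Tel(s_\alpha,s_\alpha,\ldots)$. Embed $P_\alpha$ in $P_{\alpha+1}$ by tensoring with $e_0$, and take unions at limit ordinals. By induction, $P_\alpha$ is a free resolution of $R_{S_\alpha}$. Therefore $(P_\sigma/P_0)[-1]$ is quasi-isomorphic to $\Gamma_S$.

Each $P_{\alpha+1}/P_\alpha$ is filtered by countably many copies of $P_\alpha\otimes K(s_\alpha)$. All the inclusions split in each degree, so the filtration survives tensoring with $M$. Up to quasi-isomorphism, $\Gamma_S\otimes M$ is thus filtered by the complexes $K(s_\alpha)[-1]\otimes M_{S_\alpha}$. Apply \eqref{eq:adj} and Lemma~\ref{lem:eklof}.
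\end{proof}

\begin{lemma}\label{lem:torsion}
Let $F$ be flat, and let $I$ be an ideal such that $F/IF$ is projective over $R/I$. If $X$ is a bounded complex whose cohomology is killed by $I$ and lies in degrees at most $m$, then $\Ext^i(F,X)=0$ for $i>m$.
\end{lemma}
\begin{proof}
For an $R/I$-module $N$ and $i>0$, flatness gives
\[
\Ext^i_R(F,N)\cong\Ext^i_{R/I}(F/IF,N)=0.
\]
The complex $X$ is a finite extension of its shifted cohomology modules.
\end{proof}

\begin{proposition}\label{prop:hereditary}
Over any ring, if $\Ext^1(R_S,C)=0$ for all multiplicative sets $S$, then $\Ext^i(R_S,C)=0$ for all $S$ and all $i>0$.
\end{proposition}
\begin{proof}
Assume the assertion for some $i\ge1$, and suppose that $\Ext^{i+1}(R_S,C)\ne0$. Choose such an $S$ with a generating sequence $(s_\alpha)_{\alpha<\sigma}$ of least possible length. For $\alpha<\sigma$, both $\Ext^i(R_{S_\alpha},C)$ and $\Ext^{i+1}(R_{S_\alpha},C)$ vanish. Hence $\Ext^i(R_{S_\alpha},K(s_\alpha)\otimes C)=0$. Lemma~\ref{lem:filter} gives $\Ext^i(\Gamma_S,C)=0$. By \eqref{eq:les} with $M=R$, we get $\Ext^{i+1}(R_S,C)=0$, a contradiction.
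\end{proof}

\section{Flat modules over $T$-finite rings}

We now prove that the four conditions in Theorem~\ref{thm:main} are equivalent.

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Let $C$ satisfy the vanishing condition in (ii). We claim that
\begin{equation}\label{eq:claim}
\Ext^i(F,K(\bx)\otimes C)=0
\end{equation}
for all finite sequences $\bx$, all flat modules $F$ and all $i>0$. The empty sequence gives (ii).

If the claim fails, choose a counterexample $\bx$ for which the radical of $I=(\bx)$ is maximal. Put $X=K(\bx)\otimes C$. Its cohomology is killed by $I$ and lies in degrees at most $0$. In particular $I\ne R$. If $\dim R/I=0$, Lemmas~\ref{lem:generic} and~\ref{lem:torsion} give \eqref{eq:claim}. So $I$ has a minimal prime $\pp$ that is not maximal. Put $S=R\setminus\pp$.

For $s\in S$, the radical of $I+sR$ is strictly larger than that of $I$. Thus \eqref{eq:claim} holds for the sequence $(\bx,s)$ and all flat modules, including all localizations of $F$. Lemma~\ref{lem:filter} gives $\Ext^i(\Gamma_S\otimes F,X)=0$ for $i>0$.

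Let $Y=\RHom_R(R_\pp,X)$. The complex $X$ is a finite extension of copies of $C[l]$ with $l\ge0$. By the hypothesis on $C$, the cohomology of $Y$ is bounded and lies in degrees at most $0$. It is killed by $I$, and $R_\pp/IR_\pp$ is perfect. Lemma~\ref{lem:torsion}, applied over $R_\pp$, gives
\[
\Ext^i_R(F_\pp,X)\cong\Ext^i_{R_\pp}(F_\pp,Y)=0\qquad(i>0).
\]
Now \eqref{eq:les} yields \eqref{eq:claim} for $\bx$, contrary to its choice.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Let $\mathcal S$ be the set of all localizations of $R$; it contains $R$. By the theorem of Eklof and Trlifaj \cite[Corollary 6.14]{GT}, a module $F$ is a direct summand of a transfinite extension of members of $\mathcal S$ if and only if $\Ext^1(F,C)=0$ for every $C$ with $\Ext^1(\mathcal S,C)=0$. By Proposition~\ref{prop:hereditary} and (ii), every such $C$ is cotorsion.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(iv)]
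Let $F$ be flat, with a fixed countable presentation. Write it as a direct summand of a module $G$ with a filtration $(G_\alpha)$ and isomorphisms $G_{\alpha+1}/G_\alpha\cong R_{S_\alpha}$. Take a countable model $\calM$ as in Remark~\ref{rem:models} that contains all these data. The $R_0$-module $F\cap\calM$ has the same presentation matrix as $F$. Hence $F\cong R\otimes_{R_0}(F\cap\calM)$. Also, $F\cap\calM$ is a direct summand of $G\cap\calM$.

Each nonzero element of $G\cap\calM$ lies in $G_{\alpha+1}\setminus G_\alpha$ for some $\alpha\in\calM$. So $G\cap\calM$ is a transfinite extension of the modules
\[
(G_{\alpha+1}\cap\calM)/(G_\alpha\cap\calM)\cong(R_0)_{S_\alpha\cap\calM},\qquad\alpha\in\calM.
\]
These are flat over $R_0$, so the filtration survives tensoring with $R$. Its factors become the modules $R_{S_\alpha\cap\calM}$, and the sets $S_\alpha\cap\calM$ are countable.
\end{proof}

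\begin{proof}[Proof of (iv)$\Rightarrow$(i)]
Let $\pp$ be minimal over $I$, and put $A=R_\pp/IR_\pp$. Every element of $A$ is a unit or nilpotent, so each localization of $A$ is $A$ or $0$. Therefore $F\otimes A$ is projective, and hence free, for every quite flat module $F$.

Given $a_1,a_2,\ldots$ in $\pp$, let $F$ be the direct limit of $R\xrightarrow{a_1}R\xrightarrow{a_2}\cdots$. It is countably presented and flat, and $F=\pp F$. The free module $F\otimes A$ must then be zero. This means that some $a_1\cdots a_n$ vanishes in $A$. So $A$ is perfect, and Proposition~\ref{prop:local} applies.
\end{proof}

\section{Big finitistic dimension}

The dimension bound needs one estimate at the generic points.

\begin{lemma}\label{lem:depth}
Let $\bx$ be a sequence of length $j$ such that $A=R/(\bx)$ is perfect. If $M$ has finite flat dimension over $R$, then $\Ext^i_R(M,N)=0$ for all $A$-modules $N$ and all $i>j$.
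\end{lemma}
\begin{proof}
We first show that $\Tor_i^R(M,N)=0$ for all $A$-modules $N$ and all $i>j$. It suffices to treat simple modules. Let $f$ be the largest integer such that $\Tor_f^R(M,k)\ne0$ for some simple $A$-module $k=R/\mm$; if none exists, there is nothing to show. Then $\Tor^R_i(M,-)$ vanishes on $A$-modules for $i>f$. Hence $\Tor^R_f(M,-)$ is left exact on them.

Let $h\ge0$ be maximal such that the Koszul homology $H=H_h(K(\bx))_\mm$ is nonzero. This is a module over the local perfect ring $A_\mm$, so it contains $k$. Thus $\Tor^R_f(M,H)\ne0$. This group is the corner term of the spectral sequence
\[
\Tor_p^R(M,H_q(K(\bx)))_\mm\Longrightarrow H_{p+q}(M\otimes K(\bx))_\mm,
\]
so it survives. Since $M\otimes K(\bx)$ has length $j$, we obtain $f\le f+h\le j$.

Now let $P$ be a projective resolution of $M$. By the vanishing just proved, $P\otimes A$ is exact in homological degrees above $j$, and the cokernel of $P_{j+1}\otimes A\to P_j\otimes A$ is flat over $A$. That cokernel is therefore projective. It follows that $\Hom_R(P,N)=\Hom_A(P\otimes A,N)$ is exact in degrees above $j$.
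\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $R$ be $T$-finite of finite dimension $d$, and fix a module $C$. Consider sequences $\bx$ of length $j$ for which $I=(\bx)$ is the unit ideal or $\dim R/I\le d-j$. Put $X=K(\bx)\otimes C$. We prove by descending induction on $j$ that
\begin{enumerate}[(a)]
\item $\Ext^i(F,X)=0$ for $i>d-j$ and all flat $F$;
\item $\Ext^i(M,X)=0$ for $i>d$ and all $M$ of finite flat dimension.
\end{enumerate}
The theorem is (b) for $j=0$.

If $I=R$, then $X$ is acyclic. This covers all $j>d$. Otherwise let $S$ be as in Lemma~\ref{lem:generic}. For $s\in S$, the inductive hypothesis applies to $(\bx,s)$. Localization does not increase flat dimension, so Lemma~\ref{lem:filter} gives
\begin{equation}\label{eq:step}
\begin{aligned}
\Ext^i(\Gamma_S\otimes F,X)&=0&&(i>d-j-1),\\
\Ext^i(\Gamma_S\otimes M,X)&=0&&(i>d).
\end{aligned}
\end{equation}
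Take $F=R$ and use \eqref{eq:les}. We find that $Y=\RHom_R(R_S,X)$ has bounded cohomology, lying in degrees at most $d-j$. The cohomology modules are modules over the perfect ring $R_S/IR_S$. Lemmas~\ref{lem:torsion} and~\ref{lem:depth}, applied over $R_S$, now give
\[
\Ext^i_{R_S}(F_S,Y)=0\quad(i>d-j),\qquad
\Ext^i_{R_S}(M_S,Y)=0\quad(i>d).
\]
These groups are $\Ext^i_R(F_S,X)$ and $\Ext^i_R(M_S,X)$. Together with \eqref{eq:step} and \eqref{eq:les}, this proves (a) and (b).
\end{proof}

For the next proof we recall Jensen's theorem \cite[Proposition 6]{Jensen}. If $\FPD(A)\le n<\infty$, then flat $A$-modules have finite projective dimension. Consequently, every $A$-module of finite flat dimension has projective dimension at most $n$.

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Let $n$ be the supremum in the statement. A nonzero $D/aD$-module of finite projective dimension $m$ has projective dimension $m+1$ over $D$. Hence $\FPD(D)\ge n+1$, and we may assume that $n$ is finite.

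Let $s$ be a nonzero nonunit, put $A=D/sD$, and let $M$ be a $D$-module of finite flat dimension. Choose a finite flat resolution $L$ of $M$. Then $K(s)\otimes M$ is quasi-isomorphic to $A\otimes L$, whose homology lies in degrees $0$ and $1$. The cokernel $W$ of $A\otimes L_2\to A\otimes L_1$ has finite flat dimension over $A$. Thus $A\otimes L$ is quasi-isomorphic to the complex $W\to A\otimes L_0$. By Jensen's theorem, both terms have projective dimension at most $n$ over $A$, and so at most $n+1$ over $D$. For every $D$-module $C$ it follows that
\[
\Ext^i_D(K(s)[-1]\otimes M,C)=0\qquad(i>n+1).
\]
If $M$ is flat, we can take $W=0$, and the vanishing holds for $i>n$. Both statements are trivial when $s$ is a unit.

Put $S=D\setminus\{0\}$ and $Q=D_S$. By \eqref{eq:adj} and Lemma~\ref{lem:filter},
\[
\Ext^i(\Gamma_S,C)=0\quad(i>n),\qquad
\Ext^i(\Gamma_S\otimes M,C)=0\quad(i>n+1).
\]
The first equality and \eqref{eq:les} give $\pd_DQ\le n+1$. Since $M_S$ is a $Q$-vector space, the second equality and \eqref{eq:les} give $\pd_DM\le n+1$.
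\end{proof}

\section{Strongly flat modules}

Let $\calW$ be the class of complexes $Y$ with $\Ext^i(Y,C)=0$ for all modules $C$ and all $i>0$. It is closed under direct sums, extensions and the shift $Y\mapsto Y[-1]$. By Lemma~\ref{lem:eklof}, it is also closed under transfinite extensions.

\begin{proposition}\label{prop:weight}
Suppose that $\pd_RR_S\le1$. If $F$ is flat and $F/sF$ is projective over $R/sR$ for all $s\in S$, then $\Gamma_S\otimes F\in\calW$.
\end{proposition}
\begin{proof}
We use induction on $\kappa=|S|$.

Suppose first that $S$ is countable. Let $\mathbf t$ be a sequence in $S$ in which every element occurs infinitely often. Then $\Tel(\mathbf t)$ resolves $R_S$. Up to quasi-isomorphism, $\Gamma_S\otimes F$ is therefore filtered by the complexes $K(t_n)[-1]\otimes F$. These belong to $\calW$ by \eqref{eq:adj} and Lemma~\ref{lem:torsion}.

Now let $\kappa$ be uncountable. By Eilenberg's trick, $R_S$ has a free resolution $P$ of length one. We fix bases, including a basis element $e_0$ that maps to $1$. Choose a continuous increasing chain $(\calM_\alpha)_{\alpha<\kappa}$ of elementary submodels containing $R$, $S$, $P$, its augmentation, the bases and $e_0$, such that
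\[
|\calM_\alpha|\le|\alpha|+\aleph_0,\qquad S\subseteq\bigcup_{\alpha<\kappa}\calM_\alpha.
\]
Put $S_\alpha=S\cap\calM_\alpha$. Let $P_\alpha\subseteq P$ be the subcomplex spanned over $R$ by the basis elements in $\calM_\alpha$. It is obtained from $P\cap\calM_\alpha$ by extension of scalars. By Remark~\ref{rem:models}, the cokernel of its differential is $R_{S_\alpha}$. That differential is injective because $P_\alpha\subseteq P$. So $P_\alpha$ resolves $R_{S_\alpha}$, and $\pd_RR_{S_\alpha}\le1$. The inclusions of the $P_\alpha$ induce the localization maps, and their union $P_\kappa$ resolves $R_S$.

The complex $(P_\kappa/Re_0)[-1]$ is quasi-isomorphic to $\Gamma_S$. It has a filtration, split in each degree, whose factors are $(P_0/Re_0)[-1]\simeq\Gamma_{S_0}$ and
\[
Q_\alpha=(P_{\alpha+1}/P_\alpha)[-1]\qquad(\alpha<\kappa).
\]
The countable case gives $\Gamma_{S_0}\otimes F\in\calW$. It remains to prove that $Q_\alpha\otimes F\in\calW$.

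Put $T=S_{\alpha+1}$. The map $R_{S_\alpha}\to R_T$ becomes an isomorphism after inverting $T$. Thus $Q_\alpha\otimes R_T$ is acyclic, and
\[
Q_\alpha\otimes F\simeq Q_\alpha\otimes(\Gamma_T\otimes F).
\]
We have $|T|<\kappa$ and $\pd_RR_T\le1$. By induction, $Y=\Gamma_T\otimes F$ belongs to $\calW$. The complex $Q_\alpha$ consists of free modules in degrees $0$ and $1$. Hence $Q_\alpha\otimes Y$ is an extension of a direct sum of copies of $Y$ by a direct sum of copies of $Y[-1]$. It belongs to $\calW$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OC}]
If $G$ is an extension of a free $R_S$-module by a free $R$-module, then $G_S$ is free over $R_S$ and $G/sG$ is free over $R/sR$. So the two conditions are necessary.

Assume that they hold, and let $\Ext^1(R_S,C)=0$. Since $F_S$ is projective over $R_S$, we have $\Ext^1(F_S,C)=0$. Proposition~\ref{prop:weight} gives $\Ext^1(\Gamma_S\otimes F,C)=0$. By \eqref{eq:les}, $\Ext^1(F,C)=0$.
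\end{proof}

\section{The realization theorem}

Zhang's theorem \cite[Theorem 1.1]{Zhang} states the following. Each nonzero perfect ring $B_0$ is isomorphic to $E/J$, where $J\ne0$ and $E$ is a semilocal almost perfect domain of characteristic zero with the same number of maximal ideals as $B_0$. The last condition implies that $J\subseteq\Jac(E)$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
A Noetherian ring $B$ embeds in an Artinian ring. Indeed, take a primary decomposition $0=\bigcap\mathfrak q_i$ and use the product of the total quotient rings of the $B/\mathfrak q_i$.

In general, let $B\subseteq B_0$ with $B_0$ perfect, and write $B_0=E/J$ as above. Let $D\subseteq E$ be the preimage of $B$. It is a domain of characteristic zero, and $D/J\cong B$.

Fix $0\ne g\in J$, and let $0\ne a\in D$. The ring $E/agE$ is perfect, and $J$ maps into its radical. Since $agE\subseteq aJ\subseteq aD$, the ideal $J$ is $T$-nilpotent modulo $aD$. In particular, every nonzero prime of $D$ contains $J$. Therefore $\dim D=\dim B+1$.

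Let $I$ be a nonzero ideal of $D$, and choose $0\ne a\in I$. Since $B$ is $T$-finite, there is a finitely generated ideal $I_0\subseteq I$ such that $I$ is $T$-nilpotent modulo $I_0+J$. The ideal $I_0+J$ is $T$-nilpotent modulo $I_0+aD$. By transitivity, so is $I$. Thus $D$ is $T$-finite, and Theorem~\ref{thm:main} gives $\FPD(D)\le\dim D$.
\end{proof}

For Noetherian $B$ one has $\FPD(B)=\dim B$ \cite{RG}. In that case the conclusion gives $\FPD(D)\le\FPD(B)+1$, which is the analogue of Salce's question in every dimension. We have not been able to decide whether Theorem~\ref{thm:real} holds for $T$-finite rings that do not embed in a perfect ring.

\section{Examples and consequences}

We first show that the class of $T$-finite rings is large.

\begin{example}
By Proposition~\ref{prop:local} and Lemma~\ref{lem:generic}, the zero-dimensional $T$-finite rings are the perfect rings. The $T$-finite domains of dimension at most one are the almost perfect domains.

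A strongly discrete valuation domain $V$ is also $T$-finite. Its primes satisfy the ascending chain condition, and each $\pp V_\pp$ is principal, so Proposition~\ref{prop:local} applies. Such a domain can have infinite dimension.
\end{example}

\begin{proposition}
Every algebra essentially of finite type over a $T$-finite ring is $T$-finite.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:local} shows that the property passes to quotients and localizations. So consider $R[x]$, with $R$ a $T$-finite ring. Its spectrum is Noetherian by \cite{OP}. Let $\mathfrak P$ be minimal over an ideal $I$ of $R[x]$. Put $A=R[x]_{\mathfrak P}/IR[x]_{\mathfrak P}$ and $\pp=\mathfrak P\cap R$.

The ideal $\pp$ is $T$-nilpotent modulo a finitely generated subideal $I_0$, and $I_0A$ is nilpotent. Extensions of $T$-nilpotent ideals are $T$-nilpotent \cite[Lemma 2.4]{Zhang}. Hence $\pp A$ is $T$-nilpotent. The ring $A/\pp A$ is Artinian, because it is zero-dimensional and essentially of finite type over the residue field of $\pp$. By transitivity, the maximal ideal of $A$ is $T$-nilpotent.
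\end{proof}

Thus Theorem~\ref{thm:main} applies to all finitely generated algebras over perfect rings and over almost perfect domains.

\begin{corollary}
Over a $T$-finite ring of positive dimension, the supremum of the projective dimensions of flat modules equals $\sup\pd_RR_\pp$, taken over the nonmaximal primes $\pp$.
\end{corollary}
\begin{proof}
Suppose that $\pd_RR_\pp\le n$ for all such $\pp$. By Theorem~\ref{thm:main}(ii), every $n$-th cosyzygy is cotorsion. Hence $\Ext^{n+1}(F,-)=0$ for all flat $F$.
\end{proof}

The next two examples show the limits of our hypotheses.

\begin{example}
Over a von Neumann regular ring, every cyclic module is a localization of the ring. So condition (iii) of Theorem~\ref{thm:main} holds. The ring is $T$-finite only if it is semisimple. Hence the hypothesis on the spectrum is needed for the equivalence, and the theorem does not describe all rings satisfying (iii).
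\end{example}

\begin{example}\label{ex:sharp}
Let $w_n=(a_n,b_n)$, $n\ge1$, be points of $\CC^2$ whose coordinates are algebraically independent over $\mathbb Q$. Let $R$ be the localization of $\CC[x,y]$ at the polynomials that vanish at no $w_n$. Put $S=R\setminus\{0\}$, $Q=R_S$, $\pi_n=x-a_n$ and
\[
F=\bigcup_n(\pi_1\cdots\pi_n)^{-1}R.
\]
Then $F$ is flat, $F_S=Q$, and $F/sF\cong R/sR$ for every $s\in S$. However, $F$ is not $S$-strongly flat.
\end{example}
\begin{proof}
Through any point other than the $w_n$ there is a line missing all the $w_n$. It follows that the maximal ideals of $R$ are the ideals $\mm_n$ of the points $w_n$. A nonzero polynomial of degree $e$ vanishes at fewer than $\binom{e+2}2$ of these points, because their coordinates are independent. Since $\pi_n$ lies only in $\mm_n$, almost all $\pi_n$ are units modulo a given $s\in S$. So $F/sF\cong R/sR$.

The $\pi_n$ are pairwise comaximal, and $F/R\cong\bigoplus_nR/\pi_nR$. Hence $\Ext^1(F,R)$ is the cokernel of $R\to\prod_nR/\pi_nR$. This cokernel is nonzero: a preimage of $(1,0,0,\ldots)$ would be a nonzero element with infinitely many prime factors.

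It now suffices to show that $\Ext^1(Q,R)=0$. This kind of vanishing over uncountable fields goes back to Gruson \cite{Gruson}; we give a direct argument. The group is the cokernel of $R\to\varprojlim_{s\in S}R/sR$ \cite{Matlis}. Let $(\xi_s)$ be an element of the limit. For each $n$ it determines an element $\varphi_n$ of the completion $\CC[[u,v]]$ of $R_{\mm_n}$, where $u=x-a_n$ and $v=y-b_n$. We have $\varphi_n\equiv\xi_s$ modulo $s$ for every $s$.

Write $\varphi_n(u,cu)=\sum_ip_i(c)u^i$, where the $p_i$ are polynomials. For each $c\in\CC$ this series is rational in $u$, as we see by taking $s=v-cu$. Its Hankel matrix $(p_{i+j}(c))$ therefore has finite rank. Since $\CC$ is uncountable, one bound on the rank holds for infinitely many $c$. All larger minors then vanish identically in $c$. By Kronecker's criterion, the series is a rational function of $c$ and $u$. Thus $\varphi_n\in Q$, and faithful flatness of completion gives $\varphi_n\in R_{\mm_n}$.

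If an irreducible polynomial $s$ vanishes at $w_n$ and $w_m$, then $\varphi_n-\varphi_m\in sR_{(s)}$. Infinitely many irreducible curves pass through both points, so $\varphi_n=\varphi_m$. The common value $\varphi$ lies in $\bigcap_nR_{\mm_n}=R$. The congruence $\varphi\equiv\xi_s$ modulo $s$ holds at every maximal ideal, and hence in $R$. So $(\xi_s)$ is the image of $\varphi$.
\end{proof}

Two separate ingredients enter these results. The filtration of $R\to R_S$ exists over every ring, and it passes each homological question to smaller closed sets. $T$-nilpotence is used only at the generic points of those sets, where it reduces the question to Bass's theorem. This is why the theory of Raynaud and Gruson needs finite generation of ideals only up to $T$-nilpotence.

\begin{thebibliography}{99}
\bibitem{AHT} L. Angeleri H\"ugel, D. Herbera and J. Trlifaj, Divisible modules and localization, \emph{J. Algebra} 294 (2005), 519--551.
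\bibitem{Bass} H. Bass, Finitistic dimension and a homological generalization of semi-primary rings, \emph{Trans. Amer. Math. Soc.} 95 (1960), 466--488.
\bibitem{BS02} S. Bazzoni and L. Salce, Strongly flat covers, \emph{J. London Math. Soc.} (2) 66 (2002), 276--294.
\bibitem{BS03} S. Bazzoni and L. Salce, Almost perfect domains, \emph{Colloq. Math.} 95 (2003), 285--301.
\bibitem{FO} L. Fuchs and B. Olberding, Denoetherianizing Cohen--Macaulay rings, \emph{Pacific J. Math.} 303 (2019), 133--164.
\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., De Gruyter, 2012.
\bibitem{Gruson} L. Gruson, Dimension homologique des modules plats sur un anneau commutatif noeth\'erien, \emph{Symposia Mathematica} XI, Academic Press, 1973, 243--254.
\bibitem{Hamsher} R. M. Hamsher, On the structure of a one-dimensional quotient field, \emph{J. Algebra} 19 (1971), 416--425.
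\bibitem{HPS} M. Hrbek, L. Positselski and A. Sl\'avik, Countably generated flat modules are quite flat, \emph{J. Commut. Algebra} 14 (2022), 37--54.
\bibitem{Jensen} C. U. Jensen, On the vanishing of $\varprojlim^{(i)}$, \emph{J. Algebra} 15 (1970), 151--166.
\bibitem{Matlis} E. Matlis, Cotorsion modules, \emph{Mem. Amer. Math. Soc.} 49 (1964).
\bibitem{OP} J. Ohm and R. L. Pendleton, Rings with Noetherian spectrum, \emph{Duke Math. J.} 35 (1968), 631--639.
\bibitem{PS} L. Positselski and A. Sl\'avik, On strongly flat and weakly cotorsion modules, \emph{Math. Z.} 291 (2019), 831--875.
\bibitem{RG} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} 13 (1971), 1--89.
\bibitem{Salce} L. Salce, Almost perfect domains and their modules, in \emph{Commutative Algebra: Noetherian and Non-Noetherian Perspectives}, Springer, 2011, 363--386.
\bibitem{Zhang} X. Zhang, Every commutative perfect ring is a quotient of an almost perfect domain, arXiv:2610.24940 (2026).
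\end{thebibliography}

\end{document}
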